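# The prime spectrum of the quantum spatial ageing algebra from the quantum plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bavula and Lu classified the prime ideals of the quantum spatial ageing algebra $A$, with their inclusions and factor algebras. We give a short proof of the full theorem, over an arbitrary field. Inverting one generator turns $A$ into the tensor product of a simple algebra and a quantum plane. Killing that generator gives a localization of the same quantum plane. The classification therefore reduces to the fact that every nonzero ideal of the quantum plane contains a monomial.

## 1. The theorem

Let $k$ be a field and let $q\in k^\times$ not be a root of unity. The *quantum spatial ageing algebra* $A$ has generators $K^{\pm1},X,Y,E$ and relations

$$YK=qKY,\qquad KX=qXK,\qquad XY=qYX, \tag{1}$$

$$KE=q^2EK,\qquad EX=qXE,\qquad EY-q^{-1}YE=X. \tag{2}$$

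Following [1], put

$$\varphi=(1-q^2)EY+q^2X=EY-qYE,\qquad C=XYK,\qquad Z=\varphi YK^{-1}.$$

Write $\tau$ for conjugation by $K$, so $\tau(E)=q^2E$, $\tau(X)=qX$ and $\tau(Y)=q^{-1}Y$. Let

$$T=k\langle K^{\pm1},Y^{\pm1}\mid YK=qKY\rangle,\qquad Q=k\langle c,z\mid cz=q^2zc\rangle .$$

Throughout, $\mathfrak p$ ranges over the maximal ideals of $k[K^{\pm1}]$, and $f$ over the monic irreducible polynomials in $k[t]$ other than $t$. Put $k_f=k[t]/(f)$, a finite field extension of $k$. Parentheses denote two-sided ideals, and $A_Y$ denotes $A[Y^{-1}]$.

**Theorem** (Bavula–Lu [1, Theorem 2.9]). *The prime ideals of $A$ are listed, without repetition, in the following table. All inclusions between them follow from the last column by transitivity.*

| Row | $P$ | $A/P$ | Primes immediately above $P$ |
|---|---|---|---|
| 1 | $0$ | $A$ | $(X)$, $(\varphi)$ |
| 2 | $(X)$ | $k\langle E,Y\mid EY=q^{-1}YE\rangle[K^{\pm1};\tau]$ | $(E)$, $(Y)$, all $(X,f(Z))$ |
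| 3 | $(\varphi)$ | $k\langle E,Y\mid EY=qYE\rangle[K^{\pm1};\tau]$ | $(E)$, $(Y)$, all $(\varphi,f(C))$ |
| 4 | $(E)$ | $k[Y][K^{\pm1};\tau]$ | $(Y,E)$ |
| 5 | $(X,f(Z))$ | $T\otimes k_f$ | none |
| 6 | $(\varphi,f(C))$ | $T\otimes k_f$ | none |
| 7 | $(Y)$ | $k[E][K^{\pm1};\tau]$ | $(Y,E)$ |
| 8 | $(Y,E)$ | $k[K^{\pm1}]$ | all $(Y,E,\mathfrak p)$ |
| 9 | $(Y,E,\mathfrak p)$ | $k[K^{\pm1}]/\mathfrak p$ | none |

*Every $A/P$ is a domain, and the algebras $T\otimes k_f$ are simple.*

The statement in [1] also groups these primes as the spectra of six localized quotients. We recover that formulation in §4, together with the maximal and primitive spectra.

### Previous work

The only proof I know is that of Bavula and Lu [1]. It uses a generalized Weyl algebra presentation to analyse $A/(X)$ and $A/(\varphi)$ separately. It computes the centre of a rank-four quantum torus, applies the Goodearl–Letzter theorem on ideals of quantum tori [4], and deduces that $A_{X,\varphi}$ is simple. It then splits the spectrum five times, along $X,\varphi,Z,Y,E$, through a diagram of eleven algebras. Finally it identifies the six resulting pieces and determines the inclusions.

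General torus stratification [3, Chapter II.2] offers another route. It would still require finding the invariant primes and computing a centre for each stratum. The later papers [2] and [6] study simple modules over $A$, the latter at roots of unity.

### What is new

The contribution is the proof. In [1], $C$ and $Z$ occur separately, as central elements of two different quotients. Here they are used together, as the coordinates of one quantum plane:

$$A_Y\cong T\otimes Q,\qquad C\mapsto c,\quad Z\mapsto z.$$

Consequently **rows 1–6 are the prime spectrum of the quantum plane, as a partially ordered set**. This gives four of the six pieces in [1], and all inclusions among them, at once.

The spectrum is split only once. No generalized Weyl algebras, centre computations, general theorems on quantum tori or stratification theory are used. No result of [1] is assumed.

The elements $\varphi,C,Z$, identity (4) and presentation (5) below come from [1]. Lemmas 1 and 2 are standard, as is the technique of splitting off a simple tensor factor. I claim no priority for the tensor decomposition itself. As I recall, [2] computes centralizers in $A$ in order to study torsion modules, and it may contain this decomposition. A related reduction of a commutation matrix to two blocks, with parameters $q$ and $q^2$, appears in [6, §3].

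### Background used

The proof quotes only two textbook facts.

**(F1)** A skew polynomial or skew Laurent extension of a Noetherian domain, with the twisting map an automorphism, is a Noetherian domain [5, §§1.2, 1.4].

**(F2)** Let $S=R\Sigma^{-1}$ be an Ore localization of a Noetherian ring $R$. If $J$ is an ideal of $R$, then $JS$ is an ideal of $S$, and its contraction to $R$ is $\{a: as\in J\text{ for some }s\in\Sigma\}$. Extension and contraction are inverse order isomorphisms between the primes of $R$ disjoint from $\Sigma$ and the primes of $S$ [5, Proposition 2.1.16].

By (F1), $A$ is a Noetherian domain. Indeed, start from $k\langle X,Y\mid XY=qYX\rangle$. Adjoin $E$ with the automorphism $X\mapsto qX$, $Y\mapsto q^{-1}Y$ and the skew derivation $\delta(X)=0$, $\delta(Y)=X$. This is well defined because $\delta(XY)=qX^2=\delta(qYX)$. Then adjoin $K^{\pm1}$ with the automorphism $\tau$.

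Recall also that $a\in R$ is *normal* if $aR=Ra$. In that case a prime containing $ab$ contains $aRb$, and hence contains $a$ or $b$.

## 2. The quantum plane

**Lemma 1.** *Every nonzero ideal of $Q$ contains a monomial $c^iz^j$. The primes of $Q$ are*

$$0,\quad (c),\quad (z),\quad (c,z),\quad (c,f(z)),\quad (z,f(c)). \tag{3}$$

*Proof.* Choose a nonzero element $g=\sum\gamma_{ab}c^az^b$ of the ideal with the fewest terms, and suppose $\gamma_{ij}\ne0$. The elements

$$cg-q^{2j}gc=\sum\gamma_{ab}\bigl(1-q^{2(j-b)}\bigr)c^{a+1}z^b,$$

$$gz-q^{2i}zg=\sum\gamma_{ab}\bigl(1-q^{2(i-a)}\bigr)c^az^{b+1}$$

lie in the ideal and have fewer terms, so both vanish. Since $q$ is not a root of unity, $g=\gamma_{ij}c^iz^j$.

As $c$ and $z$ are normal, every nonzero prime contains one of them. The list follows because $Q$ is a domain, $Q/(c)=k[z]$ and $Q/(z)=k[c]$. ∎

**Lemma 2.** *The map $\mathfrak n\mapsto T\otimes\mathfrak n$ is an order isomorphism from the ideals of $Q$ to those of $T\otimes Q$, under which primes correspond to primes.*

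*Proof.* We have $T\otimes Q=\bigoplus_{i,j\in\mathbb Z}Y^iK^j\otimes Q$. Conjugation by $K$ and by $Y$ acts on the $(i,j)$ summand by $q^{-i}$ and $q^j$ respectively. These pairs of eigenvalues are distinct. An ideal $I$ is stable under both conjugations, so it is the sum of its intersections with the summands. Each $Y^iK^j$ is a unit, so $I=T\otimes(I\cap Q)$. The resulting bijection preserves inclusions and products, and therefore primeness. ∎

## 3. Proof of the theorem

**Lemma 3.** *The powers of $Y$ form an Ore set in $A$. A prime containing a power of $Y$ contains $Y$.*

*Proof.* Induction on $n\ge1$, using $EY=q^{-1}YE+X$ and $YX=q^{-1}XY$, gives

$$EY^n-q^{-n}Y^nE=\frac{1-q^{-2n}}{1-q^{-2}}\,XY^{n-1}. \tag{4}$$

Thus each generator $g$ of $A$ satisfies $gY^n\in Y^{n-1}A$ and $Y^ng\in AY^{n-1}$. Iterating gives both Ore conditions.

Let $P$ be prime and let $n\geq 1$ be least with $Y^n\in P$. The scalar in (4) is nonzero, so $XY^{n-1}\in P$. Since $X$ is normal, $X\in P$. Modulo $X$ the element $Y$ is normal, so $Y\in P$. ∎

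**Proposition 4.** *There is an isomorphism $A_Y\cong T\otimes Q$ that fixes $K,Y$ and sends $C,Z$ to $c,z$.*

*Proof.* The algebra $A_Y$ is presented by the generators $K^{\pm1},Y^{\pm1},X,E$ and relations (1), (2). We make two invertible changes of generators.

First replace $E$ by $\varphi=(1-q^2)EY+q^2X$. Using only (1), we find

$$
\begin{aligned}
K\varphi-q\varphi K&=(1-q^2)\,(KE-q^2EK)\,Y,\\
q(\varphi X-X\varphi)&=(1-q^2)\,(EX-qXE)\,Y,\\
\varphi Y-q^{-1}Y\varphi&=(1-q^2)\,(EY-q^{-1}YE-X)\,Y.
\end{aligned}
$$

So (2) is equivalent to the vanishing of the three left sides. The defining relations become

$$
\begin{gathered}
YK=qKY,\\
KX=qXK,\quad YX=q^{-1}XY,\quad K\varphi=q\varphi K,\quad Y\varphi=q\varphi Y,\\
X\varphi=\varphi X.
\end{gathered}\tag{5}
$$

Next replace $X,\varphi$ by $C=X\cdot YK$ and $Z=\varphi\cdot YK^{-1}$. By the first line of (5), conjugation by $K$ multiplies $YK^{\pm1}$ by $q^{-1}$, and conjugation by $Y$ multiplies it by $q^{\pm1}$. Hence the second line says exactly that $C$ and $Z$ commute with $K$ and $Y$. Given this,

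$$X\varphi=CZ\,K^{-1}Y^{-1}KY^{-1}=q^{-1}CZ\,Y^{-2},$$

$$\varphi X=ZC\,KY^{-1}K^{-1}Y^{-1}=q\,ZC\,Y^{-2}.$$

So the third line says exactly that $CZ=q^2ZC$. We have reached the defining presentation of $T\otimes Q$. ∎

*Proof of the theorem.* The formulas $X=EY-q^{-1}YE$ and $\varphi=EY-qYE$ show that

$$X,\varphi\in(E)\cap(Y). \tag{6}$$

The factor algebras outside rows 5 and 6 are read directly from (1) and (2). For row 3, setting $\varphi=0$ gives $EY=qYE$ and $X=(q-q^{-1})YE$, and the other relations involving $X$ become redundant. All these algebras are domains by (F1).

**Primes containing $Y$.** The algebra $U=A/(Y)$ is $Q[c^{-1}]$, with $c=K$ and $z=E$. By clearing powers of $K$ and applying Lemma 1, we see that a nonzero prime of $U$ contains some $K^iE^j$. It therefore contains the normal element $E$. Since $U/(E)=k[K^{\pm1}]$, we obtain rows 7–9 and the inclusions among them.

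**Primes not containing $Y$.** By (F2), Lemmas 2 and 3 and Proposition 4, the map

$$\mathfrak n\longmapsto A\cap(T\otimes\mathfrak n)$$

is an order isomorphism from $\operatorname{Spec}Q$ onto this set of primes. Let $J$ be an ideal in one of rows 1–6, and let $\mathfrak n$ be the ideal in the same position in (3). We show that $\mathfrak n\mapsto J$.

In $A_Y$, the elements $X$ and $\varphi$ are unit multiples of $c$ and $z$. Also $E$ generates the same ideal of $A_Y$ as $X$ and $\varphi$, by (6) and the formula

$$E=(1-q^2)^{-1}(\varphi-q^2X)Y^{-1}. \tag{7}$$

Thus $JA_Y=T\otimes\mathfrak n$ in all six rows. By (F2), it remains to see that $Y$ is not a zero divisor modulo $J$.

In rows 1–4, $Y$ is a nonzero element of the domain $A/J$. In rows 5 and 6, the condition $f(0)\ne0$ makes $Z$, respectively $C$, a unit modulo $J$. Both $Z$ and $C$ lie in $YA\cap AY$ by (5), so $Y$ is a unit modulo $J$. This proves $\mathfrak n\mapsto J$.

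In rows 5 and 6, the invertibility of $Y$ also gives

$$A/J\cong A_Y/JA_Y\cong T\otimes(Q/\mathfrak n)\cong T\otimes k_f .$$

This algebra is simple by Lemma 2 and is a domain by (F1).

**Inclusions between the two families.** A prime containing $Y$ cannot lie in a prime that does not. In the other direction, the ideals in rows 5 and 6 are maximal. The ideals $0,(X),(\varphi)$ lie in $(Y)$ by (6). The ideal $(E)$ lies in $(Y,E)$, but not in $(Y)$, since $E\neq0$ in $U$. This completes the table. ∎

## 4. Consequences

### The six pieces in the original formulation

By (5) and (7), $E\varphi=q^{-1}\varphi E$, so $\varphi$ is normal in $A$. The proof above gives embeddings

$$A/(X)\subseteq T\otimes k[Z],\qquad A/(\varphi)\subseteq T\otimes k[C]. \tag{8}$$

In particular $Z$ is central modulo $X$, and $C$ is central modulo $\varphi$. So all the localizations below exist.

Every prime factor of $A$ is a domain. Hence, by (F2), the spectrum of a localized quotient consists of the primes that contain the killed elements and omit the inverted ones. Reading these off gives the disjoint union stated in [1].

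| Algebra | Contains | Omits | Primes of $A$ |
|---|---|---|---|
| $k[K^{\pm1}]$ | $Y,E$ | | $(Y,E)$, $(Y,E,\mathfrak p)$ |
| $U_E$ | $Y$ | $E$ | $(Y)$ |
| $(A/(X,Z))_Y$ | $X,Z$ | $Y$ | $(E)$ |
| $(A/(X))_Z$ | $X$ | $Z$ | $(X)$, $(X,f(Z))$ |
| $(A/(\varphi))_X$ | $\varphi$ | $X$ | $(\varphi)$, $(\varphi,f(C))$ |
| $A_{X,\varphi}$ | | $X,\varphi$ | $0$ |

The remaining identifications in that statement follow at once.

- By (6), $(Y)=(X,Y)=(X,Z,Y)$ and $(E)=(E,X)=(E,\varphi)$.
- By Proposition 4, $(A/(X,Z))_Y\cong T$.
- Modulo $\varphi$, the element $X$ is a nonzero scalar multiple of both $EY$ and $YE$, so inverting $X$ inverts $Y$. Hence $(A/(\varphi))_X=(A/(\varphi))_{X,Y}\cong T\otimes k[C^{\pm1}]$.
- The elements $Y,\varphi$ are already units in row 5, and $X,Y$ are already units in row 6. Localizing at them leaves those factors unchanged.

### Maximal and primitive ideals

**Corollary** ([1, Corollary 2.10 and Proposition 2.12]). *The maximal ideals of $A$ are those in rows 5, 6 and 9. The primitive ideals are the maximal ideals together with $0$, $(E)$ and $(Y)$.*

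For this corollary only, we use the noncommutative Nullstellensatz [3, Proposition II.7.17], [5, Theorem 9.4.21]. Suppose $k=R_0\subseteq\dots\subseteq R_n=R$, where each $R_i$ is generated by $R_{i-1}$ and an element $y_i$ satisfying

$$y_iR_{i-1}+R_{i-1}=R_{i-1}y_i+R_{i-1}.$$

Then every prime of $R$ is an intersection of primitive ideals, and the endomorphism ring of every simple $R$-module is algebraic over $k$. This applies to $A$ by adjoining $X,Y,E,K,K^{-1}$ in that order.

*Proof.* The maximal ideals are visible in the table, and maximal ideals are primitive.

The primes strictly containing $0$, $(E)$ or $(Y)$ all contain $X\varphi$, $Y$ or $E$, respectively. So none of these three ideals is an intersection of strictly larger primes. Each is therefore primitive.

The factors by $(X)$, $(\varphi)$ and $(Y,E)$ contain central elements transcendental over $k$, namely $Z$, $C$ and $K$; see (8). On a faithful simple module, such an element would act as a transcendental endomorphism. So these three ideals are not primitive. ∎

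In [1], the primitivity of $0$ is deduced from the classification of faithful simple weight modules. That classification is not needed here.

## References

1. V. V. Bavula and T. Lu, *The prime spectrum and simple modules over the quantum spatial ageing algebra*, Algebr. Represent. Theory 19 (2016); arXiv:1509.04736. Result numbers refer to the arXiv version.
2. V. V. Bavula and T. Lu, *Torsion simple modules over the quantum spatial ageing algebra*, Comm. Algebra 45 (2017), 4166–4189.
3. K. A. Brown and K. R. Goodearl, *Lectures on Algebraic Quantum Groups*, Birkhäuser, 2002.
4. K. R. Goodearl and E. S. Letzter, *Prime and primitive spectra of multiparameter quantum affine spaces*, in Trends in Ring Theory (Miskolc, 1996), CMS Conf. Proc. 22 (1998), 39–58.
5. J. C. McConnell and J. C. Robson, *Noncommutative Noetherian Rings*, Graduate Studies in Mathematics 30, American Mathematical Society, 2001.
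6. S. Mukherjee and S. Bera, *Representations of quantum spatial ageing algebra at root of unity*, arXiv:2112.05980.
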